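\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Julia}{\mathcal{J}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of uniformly quasiregularly elliptic manifolds]{An elementary proof of the cohomological bound for uniformly quasiregularly elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kangasniemi's theorem that the $k$th Betti number of a closed $n$-manifold carrying a non-constant non-injective uniformly quasiregular self-map is at most $\binom{n}{k}$. The proof uses Stokes' theorem, Poincar\'e duality, and weak compactness in $L^p$. It needs neither Hodge theory nor compensated compactness: weak limits of normalized pull-backs fill a finite-dimensional invariant space, and on this space the pull-backs converge in norm.
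\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{closed} Riemannian $n$-manifold, by which we mean one that is compact, connected, oriented, and has no boundary, and let $n \geq 2$. We call a continuous map $f \in W^{1,n}(M,M)$ \emph{$K$-quasiregular}, where $K \geq 1$, if the operator norm of its differential and its Jacobian are related by $\abs{Df}^n \leq K J_f$ almost everywhere. If a single $K$ serves for every iterate $f^m$, then $f$ is \emph{uniformly quasiregular}.

The purpose of this article is to give a simple proof of the following theorem of Kangasniemi \cite[Theorem 1.1]{K1}.

\begin{thm}\label{thm:main}
Let $f \colon M \to M$ be a uniformly quasiregular map on a closed Riemannian $n$-manifold, $n \geq 2$. If $f$ is neither constant nor injective, then
\[
	\dim H^k(M;\R) \leq \binom{n}{k} \qquad \text{for } k = 0, \ldots, n,
\]
and hence $\dim H^*(M;\R) \leq 2^n$.
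\end{thm}

Equality holds for the torus $\R^n/\Z^n$, on which one may take $f(x) = 2x$.

The proof in \cite{K1} represents complex eigenclasses of $f^*$ by forms of least norm with respect to an invariant measurable conformal structure. It relies on the Sobolev cohomology and the push-forward operator of \cite{KP}, and on a higher integrability theorem from non-linear Hodge theory.

A second route goes through the conjecture of Bonk and Heinonen \cite{BH}, proved by Prywes \cite{P}, that the same bound holds whenever there is a non-constant quasiregular map $\R^n \to M$. Under the hypotheses of Theorem \ref{thm:main}, such a map is obtained by rescaling the iterates of $f$; see \cite{MMP}. Heikkil\"a and Pankka \cite{HP} simplified and strengthened the argument of Prywes. The most economical versions known to us are those of Manin and Prywes \cite[Section 2]{MP} and of Heikkil\"a and Kangasniemi \cite[Proposition 3.1]{HK}.

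On this second route, one first selects suitable balls in $\R^n$ using a growth theorem and Rickman's hunting lemma, and then takes weak limits of normalized pull-backs of forms. The selection can be bypassed by working with the iterates directly, but the central step remains. It is a compensated compactness lemma, which says that wedge products of closed forms pass to weak limits. Its proof uses Sobolev primitives of $L^p$-forms and a compact embedding theorem; see \cite[Section 4]{HP}. We show that iteration makes this lemma unnecessary. Since iteration is essential to our argument, we do not recover the more general theorem of Prywes.

\subsection{Julia sets and the cohomology ring}

Two further results of Kangasniemi follow with little extra work. For $f$ as in Theorem \ref{thm:main}, Okuyama and Pankka \cite[Theorems 1.2 and 5.2]{OP} showed that the measures $(\deg f)^{-m}(f^m)^*\vol_M$, with $M$ normalized to have unit volume, converge weakly to a probability measure $\mu_f$ whose support is the Julia set $\Julia_f$. We use this fact only in connection with the next statement, which is \cite[Theorem 1.2]{K1}.

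\begin{thm}\label{thm:julia}
Let $f$ and $M$ be as in Theorem \ref{thm:main}, and let $H^k(M;\R) \neq 0$ for some $0<k<n$. Then $\mu_f$ is absolutely continuous, and $\Julia_f$ has positive volume.
\end{thm}

The second result was proved in \cite{K2}, and extended to the setting of the Bonk--Heinonen conjecture in \cite{HP}.

\begin{thm}\label{thm:ring}
Let $f$ and $M$ be as in Theorem \ref{thm:main}. Then $H^*(M;\R)$ is isomorphic to a graded subalgebra of $\wedge^*\R^n$.
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Let $T = (\deg f)^{-k/n} f^*$ act on $k$-forms of class $L^{n/k}$. The powers $T^m$ are uniformly bounded, and they send exact forms weakly to zero. Along a subsequence, they therefore converge weakly on closed forms to an operator $P$ of finite rank. Since $P$ commutes with $T$, the range of $P$ is a finite-dimensional $T$-invariant space. On this range the convergence is thus in norm, and there is no difficulty in passing to the limit in a wedge product.

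So we apply $P$ twice. If $(\alpha_i)$ and $(\beta_j)$ represent Poincar\'e dual bases, we find that
\[
	P^2\alpha_i \wedge P^2\beta_j = \delta_{ij}\,\nu
\]
for an integrable $n$-form $\nu$ with integral $1$. At a point where $\nu \neq 0$, the $k$-covectors $P^2\alpha_i$ are linearly independent, and the bound follows.

Several of these ideas are borrowed. The use of dual bases, weak limits, and evaluation at a point follows \cite{P,HP}; see also \cite{BM} for Lipschitz maps. The decay of exact forms is a standard integration by parts, found in \cite{OP,K1,P,HP}. Finite-dimensional invariant spaces of forms are central in \cite{K1} and \cite[Section 9]{K2}, where they come from the invariant conformal structure. In complex dynamics, Green currents are likewise limits of normalized pull-backs that depend only on a cohomology class; see \cite{DS}. What we add is the second application of $P$, which takes the place of both the non-linear Hodge theory and the compensated compactness.

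\medskip
Section \ref{sect:prelim} collects standard facts on forms and pull-backs. The operator $P$ is constructed in Section \ref{sect:limit}, and the three theorems are proved in Section \ref{sect:proofs}.

\section{Preliminaries}\label{sect:prelim}

We scale the metric of $M$ so that $\int_M \vol_M = 1$, which does not affect quasiregularity. All forms are real, and all integrals are over $M$.

\subsection{Closed and exact forms}

For $1 \leq k \leq n$, let $X^k$ be the Banach space of $k$-forms of class $L^{n/k}$. By H\"older's inequality, the wedge product $X^k \times X^l \to X^{k+l}$ is bounded if $k + l \leq n$. We denote by $Z^k$ and $B^k$ the closures in $X^k$ of the smooth closed forms and of the smooth exact forms, respectively.

For forms in $X^k$, we write $\omega_m \weakto \omega$ if $\int \omega_m \wedge \varphi \to \int \omega \wedge \varphi$ for all smooth $(n-k)$-forms $\varphi$. If $k<n$, then $X^k$ is reflexive, and for bounded sequences this is the usual weak convergence.

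Let $0<k<n$ and $N = \dim H^k(M;\R)$. By de Rham's theorem and Poincar\'e duality \cite[Chapter I]{BT}, there are smooth closed forms $\alpha_1, \ldots, \alpha_N$ and $\beta_1, \ldots, \beta_N$ that represent bases of $H^k(M;\R)$ and $H^{n-k}(M;\R)$ and satisfy $\int \alpha_i \wedge \beta_j = \delta_{ij}$. For all $\alpha \in Z^k$, $\beta \in Z^{n-k}$, and $\theta \in X^n$, we have
\begin{gather}
	\alpha - \sum_{i=1}^N \Bigl(\int \alpha \wedge \beta_i\Bigr) \alpha_i \in B^k, \label{eq:span}\\
	\int \alpha \wedge \beta = \sum_{i=1}^N \Bigl(\int \alpha \wedge \beta_i\Bigr)\Bigl(\int \alpha_i \wedge \beta\Bigr), \label{eq:pairing}\\
	\theta - \Bigl(\int \theta\Bigr) \vol_M \in B^n. \label{eq:top}
\end{gather}
Indeed, for smooth forms these are identities in de Rham cohomology, and they extend to the closures by continuity.

\subsection{Quasiregular maps and pull-back}

By Reshetnyak's theorem, a non-constant quasiregular map is discrete and open, and its local index is positive at every point; see \cite[Section I.4]{R}. The degree is the sum of the local indices over any fiber. Hence the map $f$ of Theorem \ref{thm:main} has $\deg f \geq 2$. This is the only result from quasiregular theory that we quote in proving Theorem \ref{thm:main}. The next lemma is also well known, but we include its proof.

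\begin{lemma}\label{lem:pullback}
Let $g, h \colon M \to M$ be $K$-quasiregular, and let $1 \leq k \leq n$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
	\item $\int g^*\theta = (\deg g) \int \theta$ for $\theta \in X^n$;
	\item $\norm{g^*\omega}_{n/k} \leq (K \deg g)^{k/n} \norm{\omega}_{n/k}$ for $\omega \in X^k$;
	\item $g^*Z^k \subset Z^k$;
	\item $\int g^*(d\tau) \wedge \varphi = (-1)^k \int g^*\tau \wedge d\varphi$ for smooth forms $\tau$ and $\varphi$ of degrees $k-1$ and $n-k$;
	\item $(g \circ h)^* = h^* g^*$ on $X^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space, mollify $g$, and project back to $M$. As $g$ is continuous, this gives smooth maps $g_j \colon M \to M$, homotopic to $g$, which converge to $g$ uniformly and in $W^{1,n}$. By H\"older's inequality, $g_j^*\omega \to g^*\omega$ in $X^k$ for every smooth $k$-form $\omega$; for smooth functions the convergence is uniform. Passing to the limit from $g_j$ proves (iv), and proves (i) and (iii) for smooth forms.

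Since $J_g \geq 0$, the smooth case of (i) says that $g$ pushes the measure $J_g \vol_M$ forward to $(\deg g)\vol_M$. This gives (i) in general. It also gives (ii), on integrating the inequality
\[
	\abs{g^*\omega}^{n/k} \leq \bigl(\abs{\omega}^{n/k} \circ g\bigr) \abs{Dg}^n \leq K \bigl(\abs{\omega}^{n/k} \circ g\bigr) J_g
\]
for a Borel representative of $\omega$. In particular, $g^*\omega$ does not depend on the representative, and (iii) follows by density.

Finally, let $u$ and $u_j$ be corresponding coordinate functions of $g$ and $g_j$. Then $u_j \circ h \to u \circ h$ uniformly, and $d(u_j \circ h) = h^*du_j \to h^*du$ in $X^1$ by (ii). Thus the chain rule holds for $g \circ h$, and (v) follows.
\end{proof}

\section{Limits of normalized pull-backs}\label{sect:limit}

From now on, $f$ is as in Theorem \ref{thm:main}, all its iterates are $K$-quasiregular, and $q = \deg f \geq 2$. Define
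\[
	T \colon X^k \to X^k, \qquad T\omega = q^{-k/n} f^*\omega.
\]
By Lemma \ref{lem:pullback}, we have $TZ^k \subset Z^k$ and $T^m = q^{-mk/n}(f^m)^*$. Moreover, since $\deg f^m = q^m$,
\begin{equation}\label{eq:T}
	\norm{T^m} \leq K, \qquad T^m(\alpha \wedge \beta) = T^m\alpha \wedge T^m\beta, \qquad \int T^m\theta = \int \theta
\end{equation}
for all $m \geq 1$, where $\alpha \in X^k$, $\beta \in X^l$, $k + l \leq n$, and $\theta \in X^n$.

\begin{lemma}\label{lem:exact}
If $\omega \in B^k$ with $1 \leq k \leq n$, then $T^m\omega \weakto 0$.
\end{lemma}

\begin{proof}
As $\norm{T^m} \leq K$, we may assume that $\omega = d\tau$ with $\tau$ smooth. Let $\varphi$ be a smooth $(n-k)$-form, and let $C = \norm{\tau}_\infty \norm{d\varphi}_\infty$. By Lemma \ref{lem:pullback}(iv), H\"older's inequality, and the bound $\int \abs{Df^m}^n \vol_M \leq Kq^m$,
\[
	\Bigl\lvert \int T^m(d\tau) \wedge \varphi \Bigr\rvert
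	\leq C q^{-mk/n} \int \abs{Df^m}^{k-1} \vol_M
	\leq C K q^{-m/n} \to 0. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:P}
There are a sequence $m_s \to \infty$ and linear maps $P \colon Z^k \to Z^k$, $0<k<n$, with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
	\item $T^{m_s}\omega \weakto P\omega$ for every $\omega \in Z^k$;
	\item $T^{m_s}a \to Pa$ in the norm of $X^k$ for every $a \in PZ^k$;
	\item $\int P\alpha \wedge P\beta = \int \alpha \wedge \beta$ for all $\alpha \in Z^k$ and $\beta \in Z^{n-k}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:span}, each $Z^k$ is spanned by $B^k$ and finitely many forms $\alpha_i$. The sequences $(T^m\alpha_i)$ are bounded, so we may choose $m_s$ so that all of them converge weakly, in all degrees $0<k<n$. By Lemma \ref{lem:exact}, the weak limit $P\omega$ in (i) then exists for every $\omega \in Z^k$, and it vanishes for $\omega \in B^k$. It lies in $Z^k$, because closed subspaces are weakly closed.

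The space $V = PZ^k$ is spanned by the forms $P\alpha_i$, so it is finite-dimensional. The bounded operator $T$ is weakly continuous and commutes with $T^{m_s}$. Hence $TP = PT$ and $TV \subset V$. For $a \in V$, the weakly convergent sequence $(T^{m_s}a)$ therefore stays in $V$, where weak and norm convergence coincide. This proves (ii).

By \eqref{eq:T}, we have $\int T^{m_s}\alpha \wedge T^{m_s}\beta = \int \alpha \wedge \beta$. Formula \eqref{eq:pairing} expresses the left side as a finite sum of products of weakly continuous functionals of $T^{m_s}\alpha$ and of $T^{m_s}\beta$. It thus tends to $\int P\alpha \wedge P\beta$, which proves (iii).
\end{proof}

The product of a norm convergent sequence and a bounded weakly convergent sequence converges to the product of the limits, by H\"older's inequality. Hence, for $k,l \geq 1$ with $k + l \leq n$, parts (i) and (ii) give
\begin{equation}\label{eq:product}
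	T^{m_s}(a \wedge b) \weakto Pa \wedge Pb \qquad \text{for } a \in PZ^k \text{ and } b \in Z^l.
\end{equation}

\section{Proofs of the main results}\label{sect:proofs}

\subsection{The cohomological bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases $k = 0$ and $k = n$ are clear, so let $0<k<n$ and $N = \dim H^k(M;\R) \geq 1$. Take the dual bases of Section \ref{sect:prelim}, and set $a_i = P\alpha_i$ and $b_j = P\beta_j$. By Proposition \ref{prop:P}(iii), we have $\int a_i \wedge b_j = \delta_{ij}$. Thus $a_i \wedge b_j - \delta_{ij}\vol_M \in B^n$ by \eqref{eq:top}. Applying $T^{m_s}$ to this form and using Lemma \ref{lem:exact} and \eqref{eq:product}, we obtain
\[
	\delta_{ij}\, T^{m_s}\vol_M \weakto Pa_i \wedge Pb_j.
\]
The case $i = j = 1$ shows that
\begin{equation}\label{eq:nu}
	T^{m_s}\vol_M \weakto \nu
\end{equation}
for some $\nu \in X^n$, and testing against the constant function gives $\int \nu = 1$. Consequently, for all $i$ and $j$,
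\[
	Pa_i \wedge Pb_j = \delta_{ij}\,\nu \qquad \text{almost everywhere.}
\]

Choose a point $x$ at which these $N^2$ identities hold and $\nu_x \neq 0$. If $\sum_i c_i (Pa_i)_x = 0$, then wedging with $(Pb_j)_x$ gives $c_j \nu_x = 0$ for each $j$. So $(Pa_1)_x, \ldots, (Pa_N)_x$ are linearly independent in $\wedge^k T_x^*M$, and $N \leq \binom{n}{k}$. Summing over $k$ gives the bound $2^n$.
\end{proof}

\subsection{The Julia set and the cohomology ring}

\begin{proof}[Proof of Theorem \ref{thm:julia}]
The measures $T^m\vol_M$ converge weakly to $\mu_f$, so \eqref{eq:nu} identifies $\mu_f$ with the integrable form $\nu$. The support $\Julia_f$ of an absolutely continuous probability measure has positive volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
The claim is trivial if $H^k(M;\R) = 0$ for all $0<k<n$, so we may assume that \eqref{eq:nu} holds. Set $P\theta = (\int\theta)\,\nu$ for $\theta \in X^n$, and let $P$ fix the constant functions. By \eqref{eq:top} and Lemma \ref{lem:exact}, we have $T^{m_s}\theta \weakto P\theta$ in degree $n$ as well. Since $P$ vanishes on exact forms, it induces a linear map on $H^*(M;\R)$.

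We check that this map is multiplicative. Let $\alpha$ and $\gamma$ be smooth closed forms of degrees $k, l \geq 1$, where $k + l \leq n$. By \eqref{eq:pairing} and Proposition \ref{prop:P}(iii), the matrix $(\int P\alpha_i \wedge \beta_j)$ is invertible. Hence \eqref{eq:span} provides a form $a \in PZ^k$ with $\alpha - a \in B^k$. Then $(\alpha - a) \wedge \gamma \in B^{k+l}$, and Lemma \ref{lem:exact} and \eqref{eq:product} yield
\[
	P(\alpha \wedge \gamma) = \lim_{s \to \infty} T^{m_s}(a \wedge \gamma) = Pa \wedge P\gamma = P\alpha \wedge P\gamma.
\]

Fix a homogeneous basis of $H^*(M;\R)$ and pointwise representatives for its image under $P$. Choose a point $x$ at which $\nu_x \neq 0$ and the finitely many product relations between these representatives hold. Evaluation at $x$ gives a homomorphism of graded algebras $H^*(M;\R) \to \wedge^* T_x^*M$ which is non-zero on $H^n(M;\R)$. By Poincar\'e duality, every non-zero homogeneous class divides the class of $\vol_M$, so this homomorphism is injective.
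\end{proof}

\end{document}
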